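# Orientations and signings below the matching-polynomial bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greaves, Mohar and O proved that every graph has an orientation whose Hermitian spectral radius is at most the largest root of its matching polynomial. For typical $d$-regular graphs on $n$ vertices, this root is within $O(n^{-2/3})$ of $2\sqrt{d-1}$. We prove that, for fixed $d\ge3$, every $n$-vertex graph of maximum degree at most $d$ has an orientation of spectral radius at most $2\sqrt{d-1}-n^{-1/2-o(1)}$. The same proof gives bipartite Ramanujan graphs of every degree $d\ge 3$ with this margin. We also show that the matching-polynomial bound is never optimal for a connected graph containing an even cycle.

## 1. Introduction

Graphs are simple, and finite unless stated otherwise. For an orientation $\sigma$ of $G$, the Hermitian adjacency matrix $H(G^\sigma)$ has $(u,v)$-entry $i$ if $u\to v$, entry $-i$ if $v\to u$, and entry $0$ otherwise. Its spectrum is symmetric about $0$. Put
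$$\rho_{\min}(G)=\min_\sigma\rho(H(G^\sigma)),$$
where $\rho$ is the spectral radius. Let $\rho(\mu_G)$ be the largest root of the matching polynomial $\mu_G$.

### Previous results

Greaves, Mohar and O [GMO] proved that
$$\rho_{\min}(G)\le\rho(\mu_G).\tag{1}$$
They used the interlacing families of Marcus, Spielman and Srivastava [MSS], who obtained the same bound for the largest eigenvalue of a signed adjacency matrix. If the maximum degree is at most $d\ge3$, then $\rho(\mu_G)<2\sqrt{d-1}$ [HL].

Jadbabaie, Saberi and Sra [JSS] and Xu [X] recently attained the bound $2\sqrt{d-1}$ for signings of bipartite graphs in polynomial time. For two-sided signings of general graphs that bound is false, and Beiruty [B] obtains $\sqrt{5(d-1)}$. To my knowledge, (1) has remained the best general bound for orientations.

A related question is how far below $2\sqrt{d-1}$ the second eigenvalue of a $d$-regular graph can lie. Cohen and Maor [CM] proved that for every $d\ge3$ and every even $N$, some $d$-regular graph on $N$ vertices satisfies
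$$\lambda_2\le2\sqrt{d-1}-\frac{\sqrt d}{4N^{2/3}}.$$
For fixed $d$, a margin of this order also follows from the edge universality theorem of Huang, McKenzie and Yau [HMY]. I know of no better exponent for fixed $d$.

### New results

**Theorem 1.** For every $d\ge3$ there is $C=C(d)$ with the following property. If $n\ge2$ and $G$ has at most $n$ vertices and maximum degree at most $d$, then
$$\rho_{\min}(G)\le2\sqrt{d-1}-n^{-1/2}e^{-C\sqrt{\log n}}.$$
Moreover, $G$ has a signed adjacency matrix whose largest eigenvalue satisfies the same bound.

No sharper estimate of $\rho(\mu_G)$ could give this theorem.

**Proposition 2.** Fix $d\ge3$ and $\delta>0$. There is $C'$ such that, for all large $n$ with $dn$ even, at least a $1-\delta$ fraction of the $d$-regular graphs on $\{1,\dots,n\}$ satisfy $\rho(\mu_G)\ge2\sqrt{d-1}-C'n^{-2/3}$.

Theorem 1 also improves the exponent $2/3$ of [CM, HMY], for each fixed degree along an infinite sequence of sizes.

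**Corollary 3.** For every $d\ge3$ and $N=2^jd$ with $j\ge1$, there is a connected bipartite $d$-regular graph on $N$ vertices whose eigenvalues other than $\pm d$ have absolute value at most $2\sqrt{d-1}-N^{-1/2}e^{-C\sqrt{\log N}}$.

Finally, we determine when (1) is sharp, with no assumption on degrees.

**Theorem 4.** A connected graph $G$ satisfies $\rho_{\min}(G)<\rho(\mu_G)$ if and only if it contains an even cycle.

The leading term in Theorem 1 is optimal: complete $(d-1)$-ary trees show that the margin cannot exceed $O(\log^{-2}n)$. I do not claim that the exponent $1/2$ is optimal.

### Method

We weight each signing by a large power of $\det(rI-H)$, where $r$ is slightly below $2\sqrt{d-1}$, and insert vertices one at a time. Determinant weights and vertex insertion are used in [JSS, X, B].

The new part of the argument analyses a first failure of this induction. A failure produces a measure on rooted signings that is almost invariant under local sign changes. Near the root, the resolvent resembles that of the infinite regular tree. Invariance propagates this resemblance to distance $\log_{d-1}n$, where the tree resolvent has entries of size about $n^{-1/2}$. This forces the graph to have more than $n$ vertices.

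## 2. Determinant weights

Let $H^0$ be either the adjacency matrix of $G$ or the Hermitian adjacency matrix of a fixed orientation. Fix $r>0$ and $p\ge2$. For an induced subgraph $F$ and $s\in\{\pm1\}^{E(F)}$, define matrices indexed by the vertices of $F$ by
$$H_{uv}=s_{uv}H^0_{uv},\qquad M=rI-H.$$
Call $s$ *admissible* if $M$ is positive definite. Put $D_F(s)=\det M$ for admissible $s$, and $D_F(s)=0$ otherwise. Let
$$Z(F)=2^{-|E(F)|}\sum_sD_F(s)^p,\qquad Z(\emptyset)=1.$$
When $Z(F)>0$, let $\pi_F$ be the probability measure proportional to $D_F^p$, with expectation $\mathbb E_F$.

For admissible $s$, write $R=M^{-1}$ and $g_z=R_{zz}$. Let $R^{(z)}$ be the corresponding inverse for $F-z$. For an edge $zw$, write $H_{zw}R_{wz}=\alpha_{zw}+i\beta_{zw}$ with $\alpha_{zw},\beta_{zw}$ real. The identity $MR=I$ and the Schur complement formulas give
$$g_z=\frac{D_{F-z}}{D_F}\ge\frac1r,\qquad rg_z=1+\sum_{w\sim z}\alpha_{zw},\tag{2}$$
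and, for $w,o\ne z$,
$$R_{zo}=g_z\sum_{y\sim z}H_{zy}R^{(z)}_{yo},\qquad R_{wo}=R^{(z)}_{wo}+\frac{R_{wz}R_{zo}}{g_z}.\tag{3}$$

Let $s^{zw}$ be $s$ with the sign of $zw$ reversed, and put $q_{zw}=\det M(s^{zw})/\det M(s)$. The matrix determinant lemma gives $q_{zw}=|1+2H_{zw}R_{wz}|^2-4g_zg_w$. Equivalently,
$$\alpha_{zw}+\alpha_{zw}^2=g_zg_w-\beta_{zw}^2+\frac{q_{zw}-1}{4}.\tag{4}$$
The difference $M(s^{zw})-M(s)$ has only one negative eigenvalue, so $M(s^{zw})$ has at most one nonpositive eigenvalue. Hence $s^{zw}$ is admissible whenever $q_{zw}>0$.

**Lemma 5.**

(a) If $Z(F)>0$, then $\mathbb E_F\,g_z^p\le Z(F-z)/Z(F)$ and $\mathbb E_F(q_{zw})_+^p\le1$.

(b) Suppose $Z(F-z)>0$. Sample the signs of $F-z$ from $\pi_{F-z}$, and the signs at $z$ independently and uniformly. Put $X=r-\sum_{u,w\sim z}H_{zu}R^{(z)}_{uw}H_{wz}$. Then
$$\frac{Z(F)}{Z(F-z)}=\mathbb E X_+^p,\qquad \mathbb EX=r-\sum_{u\sim z}\mathbb E_{F-z}\,g_u.$$

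*Proof.* For admissible $s$ we have $D_Fg_z=D_{F-z}$ and $D_F(s)(q_{zw})_+=D_F(s^{zw})$. Summing $p$th powers gives (a). For (b), the Schur complement gives $D_F=D_{F-z}X_+$, and the terms of $X$ with $u\ne w$ have mean zero. ∎

## 3. Proof of Theorem 1

Put $b=d-1$, $t=b^{-1/2}$ and $\gamma=t/(1-t^2)$. Then
$$2\sqrt b=\frac1\gamma+dt,\qquad t\gamma+(t\gamma)^2=\gamma^2,\qquad(1+2t\gamma)\sqrt b=d\gamma.\tag{5}$$
For a large constant $A=A(d)$, set
$$k=\lceil\sqrt{\log n}\,\rceil,\qquad\eta=e^{-Ak},\qquad\theta=\eta n^{-1/2},\qquad\tau=\eta^2\theta,$$
$$p=\frac1{\eta\tau},\qquad\varepsilon=\frac{\eta^2}{p}=\eta^6n^{-1/2},\qquad r=2\sqrt b-\varepsilon.$$
Note that $\tau^2\le\varepsilon\le\tau$, and that $p\tau=1/\eta$ grows faster than every power of $\log n$.

Constants in $O(\cdot)$ depend only on $d$. The symbol $\Lambda$ denotes a factor $e^{O(k)}$ that may change from line to line. None of these constants depends on $A$. We choose $A$ so that $\Lambda\eta\to0$ for each of the finitely many occurrences of $\Lambda$, and then take $n$ sufficiently large.

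**Claim.** Every induced subgraph $F$ of $G$ has $Z(F)>0$, and $\mathbb E_F\,g_u\le t-\varepsilon$ whenever $\deg_Fu\le b$.

The Claim gives an admissible signing of $G$, that is, one with $\lambda_1(H)<r$. The two choices of $H^0$ then give both assertions of Theorem 1 for $n\ge n_0(d)$. For smaller $n$, apply the result with $n_0$ and enlarge $C$.

We prove the Claim by induction on the number of vertices of $F$, the empty graph being trivial. Every neighbour of a vertex $z$ has degree at most $b$ in $F-z$. So in Lemma 5(b),
$$\mathbb EX\ge r-d(t-\varepsilon)\ge1/\gamma.$$
Jensen's inequality gives $Z(F)\ge\gamma^{-p}Z(F-z)>0$. By Lemma 5(a),
$$\mathbb E_F\,g_z^p\le\gamma^p\quad\text{for every }z\in F.\tag{6}$$

Write $\pi=\pi_F$ and $\Delta_z=\log(\gamma/g_z)$. Call an admissible signing *$x$-regular* if $\Delta_z\ge-x$ for all vertices and $q_{zw}\le e^x$ for all edges. By (6), Lemma 5(a) and Markov's inequality,
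$$\pi(\text{not }x\text{-regular})\le dn\,e^{-px}.\tag{7}$$

**For the rest of this section, suppose that some $u$ with $\deg_Fu\le b$ has $\mathbb E_F\,g_u>t-\varepsilon$.** We derive a contradiction in six steps.

### Step 1. Some diagonal entry is close to $\gamma$

**Lemma 6.** The quantity $\Phi=\sum_{z\in F}\mathbb E_F\,e^{-p\Delta_z/2}$ is at least $e^{-p\tau/4}$.

*Proof.* Let $\tau_0=(\log n)^2/p$, so that $\tau_0\ge\varepsilon$. By (6), (7) and Cauchy–Schwarz, signings that are not $\tau_0$-regular contribute at most $\varepsilon/2$ to $\mathbb E_F\,g_u$. Regular signings have $g_u\le2\gamma$. Thus, with probability at least $\varepsilon/(4\gamma)$, the signing is $\tau_0$-regular and $g_u\ge t-2\varepsilon$. Fix such a signing.

For an edge $zw$, let $a_{zw}$ be the positive solution of $a+a^2=g_zg_w$, and put $f_{zw}=a_{zw}/g_z$. These are the variables of Aomoto's equations for trees [Ao]. Directly from the definition,
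$$\frac1{f_{zw}}=\frac1{g_w}+f_{wz},\qquad g_w=f_{zw}+f_{zw}^2g_z.\tag{8}$$
By (4), $\alpha_{zw}\le a_{zw}+\tau_0$. So (2) gives, at every vertex $w$,
$$\frac2t\le\frac1{g_w}+\sum_{y\sim w}f_{wy}+O(\tau_0).\tag{9}$$

Start with $z_0=u$ and $x_0=g_u$. Choose $z_{j+1}$ among the neighbours of $z_j$ other than $z_{j-1}$ so as to maximize $x_{j+1}=f_{z_jz_{j+1}}$. There are at most $b$ candidates, also when $j=0$. By (8) and (9), their $f$-values sum to at least $2/t-1/x_j-O(\tau_0)$. As long as $x_j\ge3t/4$, this is positive, so a candidate exists and
$$x_{j+1}\ge2t-\frac{t^2}{x_j}-O(\tau_0).$$
The function $2t-t^2/x=x-(t-x)^2/x$ is increasing, and $\tau_0\log^2n\to0$. Induction therefore gives $x_j\ge t-O((j+1)\tau_0)$ for $j\le J=\lceil\log_bn\rceil$.

Thus all these $x_j$ are at least some $x\le t$ with $t-x=O(\tau_0\log n)$. By (8), $g_{z_{j+1}}\ge x+x^2g_{z_j}$. Hence
$$g_{z_J}\ge\frac{x(1-x^{2J})}{1-x^2}\ge\gamma-O(\tau_0\log n).$$
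It follows that $\Phi\ge\frac{\varepsilon}{4\gamma}e^{-O(\log^3n)}\ge e^{-p\tau/4}$. ∎

### Step 2. An almost invariant measure

Attach infinite trees to vertices of degree less than $d$ to extend $F$ to a $d$-regular graph $\widehat F$. Put $s^{zw}=s$ for edges $zw$ outside $F$.

A *state* is a pair $(s,z)$ consisting of a signing of $F$ and a vertex of $\widehat F$. Define a probability measure on states by
$$\nu(s,z)=\Phi^{-1}\pi(s)e^{-p\Delta_z/2}$$
if $s$ is admissible and $z\in F$, and $\nu(s,z)=0$ otherwise. On its support, $\nu$ is proportional to $(D_FD_{F-z})^{p/2}$.

Call $(s,z)$ *critical* if $s$ is $\tau$-regular, $z\in F$ and $\Delta_z\le\tau$. By (6), (7), Cauchy–Schwarz and Lemma 6,
$$\nu(\text{not critical})\le\Phi^{-1}\bigl(n\sqrt{dn}+n\bigr)e^{-p\tau/2}\le\eta^2.\tag{10}$$

**Lemma 7.** If $(s,z)$ is critical, then $\deg_Fz=d$. For every $w\sim z$, each of
$$\Delta_z,\qquad\Delta_w,\qquad\alpha_{zw}-t\gamma,\qquad\beta_{zw}^2,\qquad q_{zw}-1$$
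is $O(\tau)$. Moreover,
$$\sum_{w\sim z}\Bigl(\gamma^2(\Delta_w-\Delta_z)-\tfrac14\log q_{zw}\Bigr)\le O(\varepsilon).\tag{11}$$

*Proof.* We have $|\Delta_z|\le\tau$. By (2) and (5), $\sum_w\alpha_{zw}=dt\gamma+O(\tau)$. By (4), (5) and regularity, each $\alpha_{zw}\le t\gamma+O(\tau)$. So there are exactly $d$ terms, each equal to $t\gamma+O(\tau)$. Now (4) gives
$$(\gamma^2-g_zg_w)+\beta_{zw}^2+\tfrac14(1-q_{zw})=O(\tau).$$
Each of the three summands is at least $-O(\tau)$, so each is $O(\tau)$. This proves the first assertions.

Expanding (4) to first order gives
$$(1+2t\gamma)(\alpha_{zw}-t\gamma)=-\gamma^2(\Delta_z+\Delta_w)-\beta_{zw}^2+\tfrac14\log q_{zw}+O(\tau^2).$$
By (2), $\sum_w(\alpha_{zw}-t\gamma)=-2\sqrt b\,\gamma\Delta_z+O(\varepsilon)$. By (5), the left sides above therefore sum to $-2d\gamma^2\Delta_z+O(\varepsilon)$. Rearranging and using $\beta_{zw}^2\ge0$ gives (11). ∎

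A *move* takes $(s,z)$ to $(s,w)$ or to $(s^{zw},z)$, where $w\sim z$ in $\widehat F$. Moves are reversible, and there are at most $2d$ from each state.

**Lemma 8.** The sum of $|\nu(\omega)-\nu(\omega')|$ over all moves $\omega\to\omega'$ is $O(\eta)$.

*Proof.* On triples $(s,z,w)$ with $w\sim z$, consider the probability measures
$$\nu_0=\nu(s,z)/d,\qquad\nu_1=\nu(s,w)/d,\qquad\nu_2=\nu(s^{zw},z)/d.$$
For $j=1,2$, let $I_j$ be the sum of $\nu_0\log(\nu_0/\nu_j)$ over triples with $(s,z)$ critical. On these triples,
$$\log(\nu_0/\nu_1)=\tfrac p2(\Delta_w-\Delta_z),\qquad\log(\nu_0/\nu_2)=-\tfrac p2\log q_{zw}.$$
The second identity holds because $D_{F-z}$ does not depend on $s_{zw}$. By (11),
$$\gamma^2I_1+I_2/4\le O(p\varepsilon)=O(\eta^2).$$
On the other hand, the inequality $\log x\ge2(1-x^{-1/2})$, together with (10) and Cauchy–Schwarz, gives
$$I_j\ge2(1-\eta^2)-2\sum\sqrt{\nu_0\nu_j}=\sum(\sqrt{\nu_0}-\sqrt{\nu_j})^2-2\eta^2\ge\tfrac14\Bigl(\sum|\nu_0-\nu_j|\Bigr)^2-2\eta^2.$$
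Here the sums run over all triples. Hence $\sum|\nu_0-\nu_j|=O(\eta)$ for $j=1,2$. ∎

Each move belongs to at most $\Lambda$ sequences of at most $10k$ moves. By the triangle inequality,
$$\sum_{\omega,\omega'\text{ within }10k\text{ moves}}|\nu(\omega)-\nu(\omega')|\le\Lambda\eta.\tag{12}$$
Call a state *good* if all states within $10k$ moves of it are critical. Comparing each state that is not good with a nearby noncritical state, (10) and (12) give
$$\nu(\text{not good})\le\Lambda\eta.\tag{13}$$

### Step 3. The resolvent is locally that of a tree

Real and imaginary errors need different scales. Regard $\mathbb C$ as a real Euclidean space with the norm
$$\|x\|^2=\frac{(\operatorname{Re}x)^2}{\theta^2}+\frac{(\operatorname{Im}x)^2}{\theta}.$$
Since $\|ix\|\le\theta^{-1/2}\|x\|$, we have
$$\|xy\|\le\|x\|\bigl(|\operatorname{Re}y|+\theta^{-1/2}|\operatorname{Im}y|\bigr)\le2\|x\|\,\|y\|.\tag{14}$$

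In this section, a *walk* is a nonbacktracking walk in $\widehat F$, and a *path* is a walk without repeated vertices. For admissible $s$ and a path $P=(z_0,\dots,z_j)$ in $F$, put
$$H(P)=H_{z_0z_1}\cdots H_{z_{j-1}z_j},\qquad\operatorname{err}(s,P)=\overline{H(P)}R_{z_0z_j}-\gamma t^j.$$

**Lemma 9.** There is $C_0=C_0(d)$ such that the following holds for $j\le2k+3$. If all states within $2j$ moves of $(s,z)$ are critical, then every walk $P$ of length $j$ from $z$ is a path in $F$, and $\|\operatorname{err}(s,P)\|\le C_0^{j+1}\eta$.

*Proof.* The cases $j=0,1$ follow from Lemma 7, since $\tau/\theta=\eta^2$.

Let $j\ge1$, and let $P^+=(w,z_0,\dots,z_j)$ satisfy the hypothesis for length $j+1$. Put $P=(z_0,\dots,z_j)$ and $o=z_j$. The induction hypothesis applies at $(s,w)$, $(s,z_0)$ and $(s^{z_0w},z_0)$. In particular, $P^+$ is a path in $F$ unless $w=o$.

If $w=o$, then $j\ge2$. The edge $z_0w$ and the path $P$ show that $|R_{z_0o}|$ is within $\Lambda\eta$ of both $\gamma t$ and $\gamma t^j$. This is impossible, so $P^+$ is a path.

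Put $\phi(s)=\overline{H(P)}R_{z_0o}/g_{z_0}$. Both $\phi(s)$ and $\phi(s^{z_0w})$ are within $O(C_0^{j+1}\eta)$ of $t^j$ in the norm $\|\cdot\|$. Neither $H(P)$ nor $R^{(z_0)}$ depends on the sign of $z_0w$. So the first identity of (3) gives
$$\phi(s)-\phi(s^{z_0w})=2\,\overline{H(P^+)}R^{(z_0)}_{wo}.$$
The second identity of (3) now gives
$$\overline{H(P^+)}R_{wo}=\tfrac12\bigl(\phi(s)-\phi(s^{z_0w})\bigr)+\overline{H_{wz_0}}R_{wz_0}\,\phi(s).$$
By Lemma 7 and (14), this is within $O(C_0^{j+1}\eta)$ of $\gamma t^{j+1}$. The implied constant does not depend on $C_0$, so a large $C_0$ completes the induction. ∎

Let $B(z)$ be the subgraph of $\widehat F$ induced by the ball of radius $k+1$ around $z$. If $(s,z)$ is good, Lemma 9 applies to all walks of length at most $2k+3$ starting in $B(z)$. Thus $B(z)$ is a tree contained in $F$. Write $[x,y]$ for the path from $x$ to $y$ in this tree, and $|xy|$ for its length. Then
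$$R_{xy}=H([x,y])\bigl(\gamma t^{|xy|}+E_{xy}\bigr),\qquad\|E_{xy}\|\le\Lambda\eta\qquad(x,y\in B(z)).\tag{15}$$

### Step 4. Extending a path by $k$ steps

Lemma 9 loses a constant factor at each step. We now show that, on average, $k$ steps together lose only a constant factor.

Define
$$\mathcal E(s,P)=\min\{1,\|\operatorname{err}(s,P)\|^2\}$$
if $s$ is admissible and $P$ is a path in $F$. For all other signings and walks, put $\mathcal E(s,P)=1$.

Given a state $(s,z)$, obtain $s'$ from $s$ by resampling, independently and uniformly, the signs of all edges of $F$ in $B(z)$. Write $\mathbb E'$ for this expectation, and $\kappa(s,z)$ for the probability that $(s',z)$ is not good.

We consider only lengths $j$ with $k+1\le j\le\log_bn+k+1$. For these, the choice of $A$ ensures
$$\gamma t^j>\theta.\tag{16}$$

**Lemma 10.** There is $K=K(d)$ with the following property. Let $(s,z)$ be good, and let $P$ be a walk of length $j$ from $z$. Let $P^+$ range over the $b^k$ walks of length $j+k$ whose final segment is $P$. Then
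$$b^{-k}\sum_{P^+}\mathbb E'\mathcal E(s',P^+)\le K\bigl(\mathbb E'\mathcal E(s',P)+\kappa(s,z)\bigr)+\Lambda\eta.$$

*Proof.* Denote the left side by $Q$, and note that $Q\le1$. We may assume that $P=(z_0,\dots,z_j)$ is a path in $F$. Put $o=z_j$, $B=B(z)$ and $\kappa=\kappa(s,z)$. Let $S$ be the set of leaves of $B$. Primes denote quantities computed from $s'$.

*A linear representation.* By the block inverse formula, every admissible $s'$ satisfies
$$R'_{xo}=\sum_{y\in B}R'_{xy}\zeta_y\qquad(x\in B).$$
Here $\zeta$ is the coordinate vector $\mathbf e_o$ if $o\in B$. Otherwise $\zeta=H_{B,F-B}(M_{F-B})^{-1}\mathbf e_o$, which is supported on $S$. In both cases $\zeta$ does not depend on $s'$, and $\zeta_z=0$.

For $s'=s$, all entries of $R$ have modulus at most $2\gamma$, by regularity and positive definiteness. Also $R_{BB}\succeq(r+d)^{-1}I$. Hence $|\zeta_y|\le\Lambda$.

Put
$$\chi_y=\frac{H'([z,y])}{H([z,y])},\qquad\chi=\frac{H'(P)}{H(P)},\qquad c_y=\overline{H(P)}H([z,y])\zeta_y.$$
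Since $B$ is a tree, the $\chi_y$ with $y\ne z$ are independent uniform signs. Each of $\chi_y$ and $\chi$ is a product of some of the independent signs $s'_e/s_e$, and distinct such products are orthogonal. Define
$$W_x=\gamma\sum_{y\in B}\chi_yt^{|xy|}c_y-\chi\gamma t^{j+|xz|},\qquad V=\bigl(\mathbb E'\|W_z\|^2\bigr)^{1/2}.$$
Taking imaginary parts in $W_z$ shows that $\theta^{-1/2}|\operatorname{Im}c_y|\le\Lambda V$ for every $y$. We also have $H'([x,y])=H'([x,z])H'([z,y])$. So whenever $(s',z)$ is good, (14) and (15) give
$$\Bigl\|\overline{H'([x,z])H'(P)}\,R'_{xo}-\gamma t^{j+|xz|}-\chi W_x\Bigr\|\le\Lambda\eta(1+V).\tag{17}$$

*The error on $P$ controls $V$.* For independent uniform signs $\xi_l$ and Euclidean vectors $v_l$, expansion gives
$$\mathbb E\Bigl\|\sum\xi_lv_l\Bigr\|^4\le3\Bigl(\sum\|v_l\|^2\Bigr)^2.$$
The variable $W_z$ is such a sum, plus at most one orthogonal term of constant norm. By Minkowski's inequality and Cauchy–Schwarz,
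$$\mathbb E'\|W_z\|^4\le(1+\sqrt3)^2V^4\le8V^4.$$
By the Paley–Zygmund inequality, $\|W_z\|\ge V/2$ with probability at least $9/128>1/15$.

If this event occurs and $(s',z)$ is good, then (17) with $x=z$ gives $\|\operatorname{err}(s',P)\|\ge V/3-\Lambda\eta$. In that case $\min(1,V^2)\le18\,\mathcal E(s',P)+\Lambda\eta$. Taking expectations,
$$\min(1,V^2)\le270\bigl(\mathbb E'\mathcal E(s',P)+\kappa\bigr)+\Lambda\eta.$$
It therefore suffices to prove
$$Q\le3b\min(1,V^2)+\kappa+\Lambda\eta.\tag{18}$$

*Case 1: some $z_l$ with $l>k$ lies in $B\setminus S$.* Then $P$ uses more than $k+1$ edges of $B$, so $\chi$ is orthogonal to every $\chi_y$. Hence $V\ge\gamma t^j/\theta>1$ by (16), and (18) holds.

*Case 2: there is no such $z_l$.* Then $c$ is supported on $S$, and $\chi=\chi_{y_0}$ for $y_0=z_{k+1}$. Each $P^+$ is a path in $F$, consisting of $[x,z]$ followed by $P$, where $|xz|=k$ and $|xy_0|=2k+1$.

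Put $a_y=c_y-t^{j-k-1}\mathbf 1_{y=y_0}$. For these starting vertices $x$, and also for $x=z$,
$$W_x=\gamma\sum_{y\in S}\chi_yt^{|xy|}a_y.$$
In particular, $V^2=\gamma^2b^{-k-1}\sum_y\|a_y\|^2$.

Fix $y\in S$. The starting vertices $x$ are at odd distance from $y$, and at most $b^l$ of them are at distance $2l+1$. Thus $\sum_xb^{-|xy|}\le\sum_{l\ge0}b^{-l-1}\le1$. Consequently
$$b^{-k}\sum_x\mathbb E'\|W_x\|^2=\gamma^2b^{-k}\sum_{y\in S}\|a_y\|^2\sum_xb^{-|xy|}\le bV^2.$$
By (17), $Q\le3bV^2+\kappa+\Lambda\eta$. Since $Q\le1$, this proves (18). ∎

### Step 5. Iteration

Let $\langle\cdot\rangle_j$ denote expectation when $(s,z_0)$ is sampled from $\nu$ and $P=(z_0,\dots,z_j)$ is a uniform walk from $z_0$. Thus $(s,P)$ has weight $\nu(s,z_0)/(db^{j-1})$. We use two consequences of almost invariance.

**(i) Moving the weight.** Replacing $\nu(s,z_0)$ by $\nu(s,z_l)$ changes this measure by $O(l\eta)$ in $\ell^1$. Indeed, each directed edge occurs at a given position in exactly $b^{j-1}$ walks of length $j$, so Lemma 8 applies to each of the $l$ steps. For $l<j$, after the replacement, $(s,(z_l,\dots,z_j))$ has exactly the law defining $\langle\cdot\rangle_{j-l}$.

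**(ii) Resampling.** If $0\le f\le1$, then $|\langle f(s,P)\rangle_j-\langle\mathbb E'f(s',P)\rangle_j|\le\Lambda\eta$. Indeed, the resampling kernel is symmetric, so the difference is at most
$$\sum_{s,z}\mathbb E'|\nu(s,z)-\nu(s',z)|\le\sum_z\sum_{e\in E(B(z))}\sum_s|\nu(s,z)-\nu(s^e,z)|.$$
The inequality follows by changing signs one at a time. The state $(s^e,z)$ is within $2k+3$ moves of $(s,z)$, so (12) applies.

Let $m=\lceil(\log_bn)/k\rceil$, so that $m=O(k)$. Put $j_l=lk+1$ for $1\le l\le m$. By (13) and (15), $\langle\mathcal E\rangle_{j_1}\le\Lambda\eta$. By (13) and (ii), the $\nu$-average of $\kappa$ is at most $\Lambda\eta$.

To estimate $\langle\mathcal E\rangle_{j_{l+1}}$, first move the weight to $z_k$ by (i). Then resample around that vertex by (ii), apply Lemma 10 at good states, and use (ii) again. This gives
$$\langle\mathcal E\rangle_{j_{l+1}}\le K\langle\mathcal E\rangle_{j_l}+\Lambda\eta,$$
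with the same $\Lambda$ for all $l<m$. Since $K^m=e^{O(k)}$, we conclude that
$$\langle\mathcal E\rangle_{j_l}\le\Lambda\eta\qquad(1\le l\le m).\tag{19}$$

### Step 6. Too many endpoints

Call a walk $P$ of length $j_l$ from $z$ *reliable* for $s$ if $(s,z)$ is good and $\mathbb E'\mathcal E(s',P)<1/4$. Such a walk is a path in $F$. By (13), (19), (ii) and Markov's inequality, unreliable walks have probability at most $\Lambda\eta$ under $\langle\cdot\rangle_{j_l}$.

We claim that two walks $P_1,P_2$ that are reliable for $s$, and have the same length, start $z$ and end $o$, agree in their first $k+1$ steps.

With probability greater than $1/2$, both $\mathcal E(s',P_1)$ and $\mathcal E(s',P_2)$ are less than $1$. By (16), both $\overline{H'(P_1)}R'_{zo}$ and $\overline{H'(P_2)}R'_{zo}$ then have positive real part. The nonzero entries of $H'$ are either all $\pm1$ or all $\pm i$, so $H'(P_1)=\pm H'(P_2)$. Hence $H'(P_1)=H'(P_2)$ with probability greater than $1/2$.

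If some edge of $B(z)$ lay on exactly one of the two paths, this probability would be exactly $1/2$. So the paths use the same edges of $B(z)$, which proves the claim.

Call a walk of length $j_m$ *fully reliable* for $s$ if its final segments of lengths $j_1,\dots,j_m$ are all reliable for $s$. Apply the claim successively at $z_0,z_k,z_{2k},\dots$. It shows that, for fixed $s$ and $z_0$, a fully reliable walk is determined by its last vertex, which lies in $F$. So at most $n$ of the $db^{mk}\ge3n$ walks of length $j_m$ from $z_0$ are fully reliable. Full reliability therefore has probability at most $1/3$.

However, by (i) and a union bound, its probability is at least
$$1-m\bigl(\Lambda\eta+O(mk\eta)\bigr),$$
which tends to $1$. This contradiction completes the induction and proves Theorem 1. ∎

## 4. The remaining proofs

We use three standard facts about matching polynomials [G, Chapters 1 and 6].

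- For every vertex $v$ of $F$, we have $\mu_F(x)=x\mu_{F-v}(x)-\sum_{u\sim v}\mu_{F-v-u}(x)$.
- If $G$ is connected and $F$ is a proper induced subgraph, then $\mu_F(x)>0$ for $x\ge\rho(\mu_G)$.
- Let $T(G,v)$ be the tree of paths starting at $v$, in which each path is adjacent to its one-step extensions. Its spectral radius is the largest matching root of the component containing $v$.

### Proof of Proposition 2

Let $G$ be a uniformly random $d$-regular graph, fix a vertex $v$, and put $b=d-1$ and $L=\lfloor n^{1/3}\rfloor$. Let $a_j$ be the fraction of the $db^{j-1}$ nonbacktracking walks of length $j$ from $v$ that are paths. Then $1=a_1\ge a_2\ge\cdots$.

Expose the configuration model along a random nonbacktracking walk. Each of the first $L$ steps creates a first repeated vertex with probability $O(L/n)$. For fixed $d$, the configuration model is simple with probability bounded away from zero, and conditioned on this it is uniform [W]. Hence $\mathbb E(1-a_L)=O(L^2/n)$. For large $n$, with probability at least $1-\delta$,
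$$1-a_L=O\bigl(L^2/(\delta n)\bigr)\quad\text{and}\quad a_L\ge\tfrac12.$$

On this event, compress the adjacency matrix of $T(G,v)$ to the normalized indicator vectors of levels $1,\dots,L$. The result is tridiagonal with zero diagonal. Its off-diagonal entries are
$$\sqrt{b\,a_{j+1}/a_j}\ge\sqrt b\,\bigl(1-2(a_j-a_{j+1})\bigr).$$
Testing against the unit vector with coordinates $\sqrt{2/(L+1)}\,\sin\frac{j\pi}{L+1}$ gives
$$\rho(\mu_G)\ge2\sqrt b\cos\frac{\pi}{L+1}-O\Bigl(\frac{1-a_L}{L}\Bigr)\ge2\sqrt b-C'n^{-2/3}.\qquad∎$$

### Proof of Corollary 3

The spectrum of the 2-lift associated with a signing is the multiset union of the spectra of the base graph and the signed adjacency matrix [BL, Lemma 3.1]. If the base is bipartite, then so is the lift, and the signed spectrum is symmetric about $0$.

Start with $K_{d,d}$, whose nontrivial eigenvalues are zero. Take $j-1$ successive lifts, each given by Theorem 1 with $n=N$. All new eigenvalues satisfy the stated bound. The eigenvalue $d$ remains simple, so the final graph is connected. ∎

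### Proof of Theorem 4

If $G$ has no even cycle, every $H(G^\sigma)$ has characteristic polynomial $\mu_G$ [C+], so equality holds in (1).

Now let $u_0u_1\cdots u_m$ be an even cycle, so that $m$ is odd. Use Section 2 for orientations, with $r=\rho(\mu_G)$ and $p=2$. Write $\mu(F)=\mu_F(r)$. This is positive for proper induced subgraphs and zero for $F=G$.

By induction on the induced subgraph $F$, Lemma 5 gives, for every $v\in F$,
$$\sqrt{\frac{Z(F)}{Z(F-v)}}=\sqrt{\mathbb EX_+^2}\ \ge\ \mathbb EX\ \ge\ r-\sum_{u\sim v}\sqrt{\frac{Z(F-v-u)}{Z(F-v)}}\ \ge\ r-\sum_{u\sim v}\frac{\mu(F-v-u)}{\mu(F-v)}=\frac{\mu(F)}{\mu(F-v)}.$$
The same induction shows that $Z(F)>0$ for $F\ne G$, so all denominators are positive.

Call $(F,v)$ *tight* if equality holds throughout. In that case $X$ is almost surely the constant $\mu(F)/\mu(F-v)$, and $(F-v,u)$ is tight for every neighbour $u$ of $v$ in $F$.

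Suppose that $Z(G)=0$. Then $(G,u_0)$ is tight. Putting $F_j=G-\{u_0,\dots,u_{j-1}\}$, it follows that every $(F_j,u_j)$ is tight. For $j\ge1$ the constant value of $X$ is positive. Hence every extension to $F_j$ of an admissible signing of $F_{j+1}$ is admissible.

We show by downward induction on $j=m,\dots,1$ that $F_j$ has an admissible signing with
$$\operatorname{Re}\bigl(i^{m-j}R_{u_ju_m}\bigr)\ne0.$$
For $j=m$ this holds because $R_{u_mu_m}>0$. For $j<m$, extend the signing found for $F_{j+1}$. By (3),
$$i^{m-j}R_{u_ju_m}=g_{u_j}\sum_{y\sim u_j}i^{m-j}H_{u_jy}R^{(u_j)}_{yu_m}.$$
Since $H_{u_ju_{j+1}}=\pm i$, the term $y=u_{j+1}$ has nonzero real part. For at least one choice of the sign of $u_ju_{j+1}$, so does the whole sum.

As $m-1$ is even, $G-u_0$ has an admissible signing with $\operatorname{Re}R_{u_1u_m}\ne0$. For this signing, the variable $X$ of $(G,u_0)$ is a multilinear polynomial in the signs at $u_0$. Its coefficient of $s_{u_0u_1}s_{u_0u_m}$ is $\pm2\operatorname{Re}R_{u_1u_m}\ne0$. So $X$ is not constant, contradicting tightness.

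Thus $Z(G)>0$, and some orientation has spectral radius less than $\rho(\mu_G)$. ∎
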